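# From conformal to analytic vector fields: all local symmetries of 4D self-dual gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all local symmetries, of any differential order, of the self-dual Yang-Mills equations with a semisimple gauge algebra and of their extensions by higher integer spins. Up to gauge transformations, they are sums of conformal variations multiplied by analytic polynomials. With all spins present they form the infinite-dimensional Lie algebra of odd formal vector fields on twistor space $\mathbb C^4$, a four-dimensional counterpart of the algebra of fields $f(z)\partial_z$. With spin one alone, exactly the conformal algebra acting on $CP^3$ remains. The gauge fields alone carry no local conserved current. The currents linear in the Lagrange multiplier correspond one-to-one to the symmetries.

## 1 Introduction

### 1.1 From 2D to 4D analytic symmetries

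In two dimensions the conformal and analytic sides of a theory meet in one fact: a translation multiplied by an analytic function is again a symmetry, and it acts locally on the fields.

Evans, Gürsey and Ogievetsky [1] showed that self-dual Yang-Mills theory has both sides in four dimensions. Its solutions are encoded by an analytic prepotential, which is the harmonic form of Ward's construction [2]. Its conformal group acts analytically on $CP^3$, and more general analytic transformations also map solutions to solutions. These, however, reach the gauge field only through an equation on the two-sphere, and the conformal algebra itself stays finite-dimensional. The classification of the analytic symmetries was left open in [1].

We ask which symmetries are local in space, and whether they can form an infinite-dimensional algebra as they do in two dimensions.

### 1.2 Difficulties with locality

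Many infinite-dimensional symmetry algebras of self-duality are known [3]–[7], but their action is non-local in the gauge field. That only conformal and gauge transformations are local is stated as known in [4], [5]. We have found no proof covering symmetries of arbitrary order. The theorems of Torre [8] and Pohjanpelto [9] concern the full Yang-Mills equations, and a symmetry of the self-dual subsystem need not extend to those. The search for local conservation laws is reviewed in [10].

Self-dual gauge fields can be coupled to higher spins [11]. We use the extension found by Ponomarev [12] and made covariant by Krasnov, Skvortsov and Tran [13]. Its Ward correspondence is given in [14], [15], and [14] shows that its natural home is the non-projective twistor space. Polynomial vector fields on that space have appeared as symmetries of twistor strings [16]. To our knowledge, the local symmetries of the higher-spin field equations have not been classified.

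### 1.3 Plan and results

Let $Z^A$ be coordinates on $\mathbb C^4$ and $E=Z^A\partial_A$. Let $W_j$ be the space of vector fields whose components are homogeneous polynomials of degree $2j+1$. Put

$$
\mathfrak w_N=\frac{W_0\oplus\dots\oplus W_N}{\{PE:\ \deg P=2N\}},\qquad \mathfrak w_\infty=\prod_{j\ge0}W_j . \tag{1}
$$

The bracket is the commutator, with terms beyond $W_N$ dropped. Thus $\mathfrak w_0=sl(4,\mathbb C)$, while $\dim\mathfrak w_1=86$ and $\dim\mathfrak w_2=285$.

Consider the self-dual theory of spins $1,\dots,N+1$, where $0\le N\le\infty$, in signature (4,0) or (2,2). Let the complexified gauge algebra be semisimple with $r$ simple ideals.

**Theorem 1.** *The complexified Lie algebra of local symmetries, modulo gauge transformations, is the direct sum of $r$ copies of $\mathfrak w_N$. Every local symmetry is gauge equivalent to one that is linear in the fields and of at most first order.*

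**Theorem 2.** *(a) Every local conserved current built from the gauge fields is trivial.*

*(b) For finite $N$, adjoin the Lagrange multiplier of the action of [13], [17]. The conserved currents linear in the multiplier, modulo trivial ones, are in linear bijection with the symmetries of Theorem 1.*

For $N=0$, Theorem 1 is the converse of the conformal invariance found in [1]. For $N=\infty$ it enlarges that invariance to an infinite-dimensional local one. The existence of the symmetries is elementary in the setting of [14]. The main work is to prove that there are no others.

Section 2 fixes the notation and section 3 constructs the symmetries. Section 4 classifies them over one chart of the harmonic sphere, and section 5 glues the charts. Currents are treated in section 6. Two appendices collect facts about symbols and about the algebras involved.

## 2 Self-dual fields of integer spin

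### 2.1 Harmonics and field equations

We work on a convex open set $U\subset\mathbb R^4$. The entries of the quaternion $x$ are called $y^a,z^a$, $a=1,2$. In Euclidean space $z^1=\bar y^2$ and $z^2=-\bar y^1$, while in signature (2,2) all four are real. The harmonic $u^+$ of [1] is written $\lambda=(\lambda^0,\lambda^1)$ and is not normalized. Set

$$
d_a=\lambda^0\partial_{y^a}+\lambda^1\partial_{z^a},\qquad Z=(\mu^1,\mu^2,\lambda^0,\lambda^1),\qquad \mu^a=\lambda^0z^a-\lambda^1y^a . \tag{2}
$$

A function is *analytic* if both $d_a$ annihilate it. The $Z^A$ are analytic, and $\mu^a$ is the $x^+$ of [1].

Let $\mathfrak g$ be the complexified gauge algebra. The field is

$$
A_a(x,\lambda)=\sum_{j=0}^N A^{(j)}_a(x,\lambda), \tag{3}
$$

where $A^{(j)}_a$ is a $\mathfrak g$-valued homogeneous polynomial of degree $2j+1$ in $\lambda$. It describes spin $j+1$. With $\nabla_a=d_a+A_a$, the equations are

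$$
F\equiv d_1A_2-d_2A_1+[A_1,A_2]=0, \tag{4}
$$

where terms of degree above $2N+2$ in $\lambda$ are dropped. For $N=0$ this is ordinary self-duality. For $N=\infty$ it is the system of [13], [14].

Real fields are singled out by a conjugation, which in Euclidean space is the combined conjugation of [1]. We use only that they make up a real form of the space of components (3). An identity that is affine in the values of a real field then also holds for complex values.

In the chart $\lambda^0\ne0$ we put $\zeta=\lambda^1/\lambda^0$ and $t=(\lambda^0)^2$, and divide $d_a$ and $A_a$ by $\lambda^0$. Then $d_a=\partial_{y^a}+\zeta\partial_{z^a}$, and $A_a$ takes values in

$$\mathfrak g_N=\mathfrak g\otimes\mathbb C[t]/(t^{N+1}).$$

Its $t^j$ coefficient has degree at most $2j+1$ in $\zeta$. The chart $\lambda^1\neq0$ is obtained by exchanging $\lambda^0\leftrightarrow\lambda^1$ and $y\leftrightarrow z$.

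### 2.2 Local functions and local symmetries

A *local function* is a smooth complex function of $x$ and of finitely many derivatives of finitely many field components. It is considered modulo (4) and its differential consequences. Its *order* is the least number of derivatives needed to write it, and functions of $x$ alone have order $-1$. All $x$-derivatives below are total derivatives.

A *local symmetry* is a variation $\delta A_a=Q_a$ of the form (3), with local coefficients, such that

$$
\ell Q\equiv\nabla_1Q_2-\nabla_2Q_1=0 . \tag{5}
$$

As usual, this form includes transformations that also move $x$. The symmetry is a *gauge transformation* if $Q_a=\nabla_a\varepsilon$, where $\varepsilon$ is a sum of polynomials of degrees $0,2,\dots,2N$ in $\lambda$ with local coefficients. We assume neither gauge covariance nor polynomial dependence on the fields. Real symmetries are the fixed points of the conjugation.

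## 3 Analytic vector fields as local symmetries

Let $\Xi$ be a vector field in $(x,\lambda)$ for which the four functions $\Xi(Z^A)$ are analytic. Then $[\Xi,d_a]$ annihilates every $Z^A$, so $[\Xi,d_a]=-K_a^bd_b$. The Lie derivative of $A$ along $\Xi$ is

$$
L_\Xi A_a=\Xi A_a+K_a^bA_b . \tag{6}
$$

It does not depend on the basis $d_a$. The Jacobi identity gives $d_1K_2^b=d_2K_1^b$, and therefore $\ell(L_\Xi A)=\Xi F+K_a^aF=0$. If $\Xi=\xi^ad_a$, then (4) gives

$$
L_\Xi A_a=\nabla_a(\xi^bA_b). \tag{7}
$$

So, up to gauge, (6) depends only on the functions $\Xi(Z^A)$.

Now take $v\in W_j$. Put $\eta^i=v(\lambda^i)$ and $\kappa^a=v(\mu^a)-\eta^0z^a+\eta^1y^a$, regarded as functions of $(x,\lambda)$, and define

$$
\Xi_v=\eta^i\frac{\partial}{\partial\lambda^i}+\frac1{2j+1}\left(\frac{\partial\kappa^a}{\partial\lambda^0}\,\partial_{z^a}-\frac{\partial\kappa^a}{\partial\lambda^1}\,\partial_{y^a}\right). \tag{8}
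$$

Euler's identity gives $\Xi_v(Z^A)=v(Z^A)$. The field $[\Xi_v,d_a]$ is polynomial in $\lambda$, and its components are $-\lambda^0K_a^b$ and $-\lambda^1K_a^b$. Hence $K_a^b$ is polynomial too.

It follows that *$\delta_vA=L_{\Xi_v}A$ is a local symmetry, linear and of at most first order, which raises the spin by $j$.* One may choose $v$ separately on each simple ideal of $\mathfrak g$. By (7), the operators $\delta_v$ reproduce the commutator of vector fields up to gauge. Here are some examples.

1. The space $W_0=gl(4,\mathbb C)$ consists of the conformal transformations of [1] and of $E$.

2. If $v_0\in W_0$ and $P(Z)$ is an even polynomial, then $\delta_{Pv_0}A=P\,\delta_{v_0}A$ up to gauge. This is the two-dimensional rule: a conformal variation times an analytic function. Such fields $Pv_0$ span every $W_j$.

3. For $v=PE$ with $\deg P=2j$, one has $\kappa=0$ and $\delta A^{(i+j)}=2iPA^{(i)}$. This vanishes for $j=N$, which explains the quotient in (1).

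4. For a nonzero quadratic form $P$, the fields $L_n=\frac12P^nE$, $n\ge0$, obey $[L_m,L_n]=(n-m)L_{m+n}$. So $\mathfrak w_\infty$ contains the non-negative half of the Witt algebra.

## 4 Local symmetries in one chart

Let $0\le M\le N<\infty$. We study solutions of (5) modulo $t^{M+1}$, so that $Q$ takes values in $\mathfrak g_M$ but may depend on all the fields (3). Allowing $M<N$ is needed for the case $N=\infty$ and for section 6.

The algebra $\mathfrak g_N$ acts on $H=\mathrm{Hom}(\mathfrak g_N,\mathfrak g_M)$ by commutator with $\mathrm{ad}$. Let $C=\mathbb C^r\otimes\mathbb C[t]/(t^{M+1})$, where $\mathbb C^r$ acts by a scalar on each simple ideal. Appendix B shows two facts:

- The invariant elements of $H$ form $C$.
- The elements that are invariant modulo $\mathrm{ad}\,\mathfrak g_M$ are uniquely of the form $-\mathrm{ad}\,\varepsilon+e\partial_t+h$, with $\varepsilon\in\mathfrak g_M$, $e,h\in C$ and $t^Ne=0$.

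We shall meet vector fields

$$
X=f^b\partial_{z^b}+\gamma\,\partial_\zeta+e\,\partial_t,\qquad t^Ne=0, \tag{9}
$$

with $C$-valued coefficients that do not depend on the fields. Such an $X$ commutes with the $d_a$ exactly when $d_a\gamma=d_ae=0$ and $d_af^b=\gamma\delta_a^b$. In that case $L_XA=XA$.

### 4.1 Three rigidity statements

In this subsection all equations are taken at one fixed value $\zeta=\zeta_0$, for $a=1,2$.

**(I)** *Let $\varphi$ be a local function with values in a finite-dimensional $\mathfrak g_N$-module. If $\nabla_a\varphi$ has order at most $m$, where $m\ge0$, then $\varphi$ has order at most $m-1$. If $\nabla_a\varphi$ depends on $x$ only, then $\varphi$ depends on $x$ only and takes invariant values.*

Suppose that $\varphi$ has order $m'\ge m$. Then $d_a\varphi=\nabla_a\varphi-A_a\cdot\varphi$ has order at most $m'$ for both $a$, which Appendix A excludes. For the second assertion, take $m=0$. Then $A_a\cdot\varphi$ is independent of $A$, and $A_a(\zeta_0)$ is an arbitrary element of $\mathfrak g_N$. So $\varphi$ is invariant.

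**(II)** *Let $\varphi$ be an $H$-valued local function, and let $f^b,\gamma$ be $C$-valued functions of $x$. If*

$$\nabla_a\varphi-\mathrm{ad}\big(f^b\partial_{z^b}A_a+\gamma\,\partial_\zeta A_a\big)$$

*depends on $x$ only, then $f^b=\gamma=0$.*

By (I), $\varphi$ has order at most $0$. Evaluate the first-order symbol of the displayed expression on the covector $p_{z^a}=q_a$, $p_{y^a}=-\zeta_0q_a$ and the polarization $\alpha_a=q_aS$, with $S\in\mathfrak g$. This pair lies in the kernel of the symbol (A–1), so the evaluation is well defined. The first term contributes zero, and we get $(f^bq_b)\,q_a\,\mathrm{ad}\,S=0$. Hence $f^b=0$.

Now (I) shows that $\varphi$ depends on $x$ only. Thus $A_a\cdot\varphi-\gamma\,\mathrm{ad}\,\partial_\zeta A_a$ is independent of $A$. The choice $A_a=(\zeta-\zeta_0)S$ gives $\gamma=0$.

**(III)** *If $X$ has the form (9), $\varepsilon$ is local and $XA_a+\nabla_a\varepsilon=0$ at $\zeta_0$, then $X$ and $\varepsilon$ vanish at $\zeta_0$.*

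As an $H$-valued function, $e\partial_t$ satisfies

$$
\nabla_a(e\partial_t)=(d_ae)\partial_t-\mathrm{ad}(e\,\partial_tA_a). \tag{10}
$$

So $\varphi=e\partial_t-\mathrm{ad}\,\varepsilon$ meets the hypothesis of (II), and $f^b=\gamma=0$. By (I), $\varphi$ takes values in $C$. Uniqueness of the decomposition above gives $e=0$ and $\varepsilon=0$.

The rest of this section proves the following statement.

**(IV)** *Let $Q_a$ be a $\mathfrak g_M$-valued polynomial in $\zeta$ with local coefficients, satisfying (5). Then*

$$
Q_a=XA_a+\nabla_a\varepsilon , \tag{11}
$$

*where $X$ has the form (9) and commutes with the $d_a$, $\varepsilon$ is local, and both are polynomial in $\zeta$.*

### 4.2 A probe with a simple pole

We test $Q$ against an infinitesimal dressing transformation, of the kind that goes back to [18], [3]. Fix $\zeta_0$, put $w=\zeta-\zeta_0$, and expand $\nabla_a=\sum_iw^i\nabla^i_a$. Then

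$$
\nabla_a^0=\partial_{y^a}+\zeta_0\partial_{z^a}+A_a(\zeta_0),\qquad \nabla^1_a=\partial_{z^a}+A_a',\qquad A'_a=\partial_\zeta A_a(\zeta_0).
$$

The $\nabla_a^i$ with $i\ge2$ contain no derivatives.

Adjoin a $\mathfrak g_N$-valued variable $\chi$, independent of $\zeta$, subject to $\nabla_a^0\chi=0$. These two equations are compatible by (4). They determine the $y$-derivatives of $\chi$ and leave the derivatives $\partial_z^I\chi$ free.

We consider finite linear combinations of the $\partial_z^I\chi$ with local coefficients. The highest $|I|$ that occurs is called the *$\chi$-order*. A part of given $\chi$-order is written as a homogeneous polynomial in $q$, by the rule $\partial_z^I\chi\leftrightarrow q^I$. The operator $\nabla^0_a$ does not raise the $\chi$-order. Therefore $\nabla_a$ acts on the highest part as multiplication by $wq_a$.

The probe is

$$
\alpha_a=w^{-1}\nabla_a\chi=\nabla_a^1\chi+w\nabla_a^2\chi+\dots \tag{12}
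$$

Its $t^j$ coefficient is a polynomial of degree at most $2j$ in $\zeta$, so it has the form (3). It also satisfies $\ell\alpha=w^{-1}[F,\chi]=0$. The variation $\delta A=\alpha$ is therefore well defined on local functions and commutes with total derivatives. Varying (5) gives

$$
\ell(\delta Q)+[\alpha_1,Q_2]-[\alpha_2,Q_1]=0 .
$$

By (5) and (12), this says that $c_a=\delta Q_a+w^{-1}[\chi,Q_a]$ obeys $\ell c=0$.

The highest parts of $c_a$ thus satisfy $q_1c_2=q_2c_1$. If the $\chi$-order is zero, they vanish. Otherwise they equal $wq_a\phi(q)$ for a polynomial $\phi$, and subtracting $\nabla_a(\phi(\partial_z)\chi)$ lowers the $\chi$-order. After finitely many steps we obtain

$$
\delta Q_a+w^{-1}[\chi,Q_a]=\nabla_aY,\qquad Y=\sum_kY_k\,w^{-k}, \tag{13}
$$

where the sum is finite. By construction, the coefficients of every $Y_k$ are polynomial in $\zeta_0$.

Since $\delta Q_a$ has no pole at $w=0$, the polar part of (13) reads

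$$
\nabla_a^0Y_k+\nabla_a^1Y_{k+1}+\nabla_a^2Y_{k+2}+\dots=\delta_{k1}\,[\chi,Q_a(\zeta_0)],\qquad k\ge1 . \tag{14}
$$

However high the order of $Q$ may be, it enters (14) only at $\chi$-order zero.

### 4.3 Higher orders are excluded

Let $n\ge1$ be the least integer such that $Y_k$ has $\chi$-order at most $n+1-k$ for all $k\ge1$. A negative bound means $Y_k=0$. Denote by $s_k(q)$ and $u_k(q)$ the parts of $Y_k$ of $\chi$-order $n+1-k$ and $n-k$. Their coefficients are $H$-valued local functions.

For a homogeneous polynomial $\phi$ with such coefficients, the equation for $\chi$ gives

$$
\nabla_a^0\big(\phi(\partial_z)\chi\big)\ \leftrightarrow\ \nabla_a^0\phi-\frac{\partial\phi}{\partial q_b}\circ\mathrm{ad}(\partial_{z^b}A_a)+\text{lower terms}.
$$

The part of (14) of $\chi$-order $n+1-k$ is therefore

$$
\nabla_a^0s_k+q_as_{k+1}=0,\qquad 1\le k\le n+1 . \tag{15}
$$

Start from $s_{n+2}=0$ and descend in $k$, applying (I) to each coefficient. We find that *every $s_k$ depends on $x$ only and has coefficients in $C$.*

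Using this, the part of (14) of $\chi$-order $n-k$ becomes, for $1\le k\le n$,

$$
\nabla_a^0u_k=\mathrm{ad}\Big(\frac{\partial s_k}{\partial q_b}\,\partial_{z^b}A_a-s_{k+1}A_a'\Big)-q_au_{k+1}-\partial_{z^a}s_{k+1}-\delta_{n1}\,\mathrm{ad}\,Q_a(\zeta_0). \tag{16}
$$

Suppose that $n\ge2$, so that the last term is absent. Descend again, starting from $u_{n+1}=0$. If $u_{k+1}$ depends on $x$ only, then (II) applies to each coefficient of (16) and gives

$$
\partial s_k/\partial q_b=0,\qquad s_{k+1}=0 .
$$

By (I), $u_k$ then depends on $x$ only, and the descent continues.

For $k\le n$ the polynomial $s_k$ is homogeneous of positive degree, so it vanishes. The step $k=n$ gives $s_{n+1}=0$ as well. This contradicts the minimality of $n$. *Hence $n=1$ for every $\zeta_0$.*

### 4.4 The first order

Write $s_1=f^bq_b$, $s_2=-\gamma$ and $u_1=u$. Equations (15) say that $d_a\gamma=0$ and $d_af^b=\gamma\delta_a^b$ at $\zeta_0$. Equation (16) becomes

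$$
\nabla_a^0u=\mathrm{ad}\big(f^b\partial_{z^b}A_a+\gamma A_a'-Q_a\big)+\partial_{z^a}\gamma . \tag{17}
$$

Apply (I) in the quotient module $H/\mathrm{ad}\,\mathfrak g_M$. The class of $u$ depends on $x$ only and is invariant. So

$$u=-\mathrm{ad}\,\varepsilon+e\partial_t+h,$$

where $\varepsilon$ is local and $e,h$ depend on $x$ only.

Substitute this into (17), use (10), and compare the three summands of the decomposition. The $\partial_t$ part gives $d_ae=0$. The $\mathrm{ad}$ part gives

$$
Q_a=f^b\partial_{z^b}A_a+\gamma\,\partial_\zeta A_a+e\,\partial_tA_a+\nabla_a\varepsilon\qquad\text{at }\zeta=\zeta_0 .
$$

The functions $f^b,\gamma,e,\varepsilon$ are obtained from $Y_1,Y_2$ by fixed linear operations, so they are polynomial in $\zeta_0$. Renaming $\zeta_0$ as $\zeta$ proves (IV).

## 5 Gluing the charts. The appearance of $CP^3$

Now let $Q$ have the global form (3), modulo $t^{M+1}$. Applying (IV) in both charts gives

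$$
Q=L_XA+\nabla\varepsilon=L_{\tilde X}A+\nabla\tilde\varepsilon .
$$

On the overlap, write $\tilde X=X'+\xi^ad_a$, where $X'$ has no $\partial_{y^a}$ component. Then $X'$ has the form (9) and commutes with the $d_a$. By (7) and (III), the coefficients of $X$ and $X'$ agree modulo $t^{M+1}$.

Treat each simple ideal separately. Split $X(Z^A)$ into parts $v_j^A$ homogeneous of degree $2j+1$ in $\lambda$, with $-1\le j\le M$. The value $j=-1$ comes from the constant term of $e$. All these parts are analytic, because $X$ commutes with the $d_a$.

Since $t\partial_t(Z^A)=\frac12Z^A$, a term $t^{M+1}\partial_t$ changes $v_M^A$ only by a multiple of $Z^A$. Consequently the functions

$$
v_j^A\quad(j<M),\qquad \omega^{AB}=Z^Av_M^B-Z^Bv_M^A
$$

agree in the two charts. They are homogeneous and regular for all $\lambda\ne0$. Hence $v_{-1}=0$, and the others are polynomials in $\lambda$. Being analytic, they are polynomials in $Z$ (Appendix B).

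Moreover $Z\wedge\omega=0$. The Koszul complex of $Z^1,\dots,Z^4$ is exact, so $\omega=Z\wedge v'_M$ with $v'_M\in W_M$, unique modulo multiples of $E$. We have obtained an element

$$v=v_0+\dots+v_{M-1}+v'_M\in\mathfrak w_M .$$

In each chart, $\Xi_v$ differs from the vector field found in (IV) by a combination of the $d_a$ and by terms that act trivially modulo $t^{M+1}$. By (7), $Q-\delta_vA$ is then a gauge variation in each chart, with a parameter that is polynomial in the chart coordinate. By (III) the two parameters agree, so they define one parameter polynomial in $\lambda$. Thus

$$
Q=\delta_vA+\nabla\varepsilon\pmod{t^{M+1}} . \tag{18}
$$

This decomposition is unique. Indeed, suppose $\delta_vA$ is a gauge variation modulo $t^{M+1}$. Then (III) gives $v_j=0$ for $j<M$ and $Z\wedge v_M=0$. So $v_M=PE$, and $v=0$ in $\mathfrak w_M$. The parameter $\varepsilon$ is then fixed by (III).

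Taking $M=N$ proves Theorem 1 for finite $N$. For $N=\infty$, the truncation of $Q$ modulo $t^{M+1}$ involves finitely many fields. By Appendix A it solves (5) in some finite theory, so (18) applies. By uniqueness, the decompositions for different $M$ are compatible. They define $v\in\mathfrak w_\infty$ and $\varepsilon$, which completes the proof.

For $N=0$ we are left with $W_0/\mathbb CE$, the holomorphic vector fields on $CP^3$. For a compact gauge group in Euclidean space, the real ones form $spin(5,1)$ on each simple ideal. *The realization of the conformal algebra in [1] is therefore forced by locality.*

## 6 Conserved currents

A current is *trivial* if, on solutions, it is a curl $\partial_nK^{mn}$ of an antisymmetric local tensor.

### 6.1 Currents of the gauge fields alone

A current involves finitely many fields, so we may take $N$ finite. We use the following consequence of Vinogradov's two-line theorem [19, Theorem 7.11]. Suppose that no nonzero total differential operator $\Delta$ satisfies $\Delta\circ\ell=0$. Then conservation laws, modulo topological ones, embed in the space of local solutions of the adjoint equation $\ell^*\psi=0$.

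The hypothesis holds by Appendix A. There are no topological laws, because the space of solution jets is a tower of affine bundles over the convex set $U$. It remains to show that $\psi=0$.

Suppose otherwise, and let $j$ be the highest spin label with a nonzero component of $\psi$. Let $\psi_k$, $0\le k\le2j+2$, be the components paired by the Killing form with the coefficients of $t^j\zeta^k$ in $F$. Write $\nabla_a^0+\zeta\nabla_a^1$ for the spin-one connection. Varying $A^{(j)}$ gives

$$
\nabla_a^0\psi_k+\nabla_a^1\psi_{k+1}=0,\qquad 0\le k\le2j+1 . \tag{19}
$$

We turn $\psi_0$ into a symmetry, using the known passage from scalar to vector modes in a self-dual background [20]. Put $Q_a=\zeta\nabla_a^0\psi_0$. Then

$$
\ell Q=\zeta\,[\nabla_1^0,\nabla_2^0]\psi_0-\zeta^2\,[\nabla_1^1,\nabla_2^1]\psi_1=0,
$$

so (18) holds with $M=0$. In the chart it reads $Q=XA+\nabla\varepsilon$, where $X=f^b\partial_{z^b}+\gamma\partial_\zeta$ represents $v\in\mathfrak w_0$.

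Since $Q$ vanishes at $\zeta=0$, so do $X$ and $\varepsilon$, by (III). Divide by $\zeta$ and apply (III) at $\zeta=0$ once more. We find that $X$ is divisible by $\zeta^2$ and that $\psi_0=\partial_\zeta\varepsilon|_{\zeta=0}$.

In the affine coordinates $(m^i)=(z^1-\zeta y^1,\ z^2-\zeta y^2,\ \zeta)$ of $CP^3$, the components of $v$ are $\sigma^i(m)+m^i\tau(m)$, with $\sigma^i$ affine and $\tau$ linear. They can all be divisible by $\zeta^2$ only if $\sigma^i=\tau=0$. So $v=0$.

Then $\varepsilon$ is an ordinary gauge parameter, independent of $\zeta$, and hence $\psi_0=0$. Equations (19) and statement (I) at $\lambda^0=0$ now give $\psi_1=0$, $\psi_2=0$, and so on. This contradiction proves Theorem 2(a).

### 6.2 Currents with a multiplier

The action of [13], [17] is $\int\langle B,F\rangle$, and the multiplier obeys $\ell^*B=0$. Define $J^m(B,Q)$ by Green's formula

$$
\langle B,\ell Q\rangle=\langle\ell^*B,Q\rangle+\partial_mJ^m(B,Q). \tag{20}
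$$

Then $J_v=J(B,\delta_vA)$ is conserved. These currents play the part of $f(z)T(z)$.

Below, $A$ solves (4), $B$ is unconstrained, and all operators are total differential operators with local coefficients. We use the standard fact [19] that a divergence-free current linear in an unconstrained field is a curl.

Let $J$ be a conserved current linear in $B$, so that $\partial_mJ^m$ is an operator applied to $\ell^*B$. Integration by parts gives

$$
\partial_m\big(J^m-\Lambda^m\ell^*B\big)=-\langle\ell^*B,Q\rangle
$$

for some operators $\Lambda^m$ and some local $Q$. The right side is a divergence for every $B$, so $\ell Q=0$. By (20), $J-\Lambda\ell^*B-J(B,Q)$ is a curl.

If $Q=\nabla\varepsilon$, one more integration by parts and the identity $\ell\circ\nabla=0$ show in the same way that $J(B,Q)$ is trivial. By Theorem 1, $J$ is therefore equivalent to some $J_v$.

Conversely, let $J(B,Q)$ be a curl plus $\Lambda\ell^*B$. Then the operator $\Delta\eta=\langle\eta,Q\rangle+\partial_m\Lambda^m\eta$ satisfies $\Delta\circ\ell^*=0$, that is, $\ell\circ\Delta^*=0$.

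The highest symbol $\sigma_a$ of $\Delta^*$ obeys $l_1\sigma_2=l_2\sigma_1$, with $l_a$ as in (A–1). The $l_a$ are coprime polynomials in $(p,\lambda)$, so $\sigma_a=l_a\sigma$. Lowering the order step by step gives $\Delta^*=\nabla\circ\Gamma$ for some operator $\Gamma$. Hence $Q=\Delta^*(1)=\nabla\Gamma(1)$ is a gauge transformation. This proves Theorem 2(b).

### 6.3 Conclusions

The two-dimensional rule that conformal variations may be multiplied by analytic functions holds in four dimensions, and it generates every local symmetry. Multiplication raises the spin. This is why the rule gives nothing new in the spin-one theory and an infinite-dimensional algebra in the full tower.

Semisimplicity cannot be dropped, since free fields have symmetries of arbitrarily high order [21]. We have not treated currents nonlinear in the multiplier, curved backgrounds, or the self-dual Einstein equations.

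## Appendix A. Orders and symbols

The symbol of $\ell$ at a covector $p$ is

$$
\Sigma(p)\alpha=l_1\alpha_2-l_2\alpha_1,\qquad l_a=\lambda^0p_{y^a}+\lambda^1p_{z^a}. \tag{A–1}
$$

For generic $p$ the $l_a$ are independent linear forms in $\lambda$, so $\Sigma(p)$ is onto for each spin. Thus $\rho(p)\Sigma(p)=0$ implies $\rho=0$ for any polynomial row vector $\rho$. This has three consequences.

1. The $m$-th derivatives of (4) are independent affine conditions on the derivatives of order $m+1$. So the solution jets of order $m+1$ form an affine bundle over those of order $m$, and the values of $A$ are unconstrained.
2. Every formal solution extends to a formal solution with one more spin.
3. No nonzero operator $\Delta$ satisfies $\Delta\circ\ell=0$.

Let $\varphi$ have order at most $m$, where $m\ge0$. Its derivative along the fibre at a given jet is its *symbol*. This is a row vector $\sigma(p)$ of degree $m$, defined modulo vectors $\rho\Sigma$. If the symbol vanishes at every jet, then $\varphi$ has order at most $m-1$.

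At $\zeta=\zeta_0$ the symbol of $d_a\varphi$ is $\pi_a\sigma$, where $\pi_a=p_{y^a}+\zeta_0p_{z^a}$. Suppose both $d_a\varphi$ have order at most $m$. Then $\pi_a\sigma=\rho_a\Sigma$, so $(\pi_2\rho_1-\pi_1\rho_2)\Sigma=0$ and hence $\pi_2\rho_1=\pi_1\rho_2$. It follows that $\rho_a=\pi_a\rho$ and $\sigma=\rho\Sigma$. Therefore *if both $d_a\varphi$ have order at most $m$, then $\varphi$ has order at most $m-1$.*

## Appendix B. Current algebras and analytic polynomials

**1.** By Schur's lemma, a map in $H$ that commutes with $\mathrm{ad}\,\mathfrak g$ acts on each simple ideal as the identity tensored with a linear map of polynomials in $t$. If it also commutes with $\mathrm{ad}(t\mathfrak g)$, it is multiplication by an element of $C$. So $C$ is the space of invariants.

**2.** Let $\theta:\mathfrak g_N\to\mathfrak g_M$ be a derivation. By Whitehead's lemma, after subtracting an inner derivation it vanishes on $\mathfrak g$. It then commutes with $\mathrm{ad}\,\mathfrak g$. The Leibniz rule shows that it equals $e\partial_t$, with $e\in C$ and $t^Ne=0$.

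**3.** Let $u\in H$ be invariant modulo $\mathrm{ad}\,\mathfrak g_M$, and define $\theta$ by $S\cdot u=-\mathrm{ad}\,\theta(S)$ for $S\in\mathfrak g_N$. The representation property makes $\theta$ a derivation. A derivation satisfies $S\cdot\theta=-\mathrm{ad}\,\theta(S)$, so $u-\theta\in C$. Hence $u=-\mathrm{ad}\,\varepsilon+e\partial_t+h$.

This decomposition is unique. An element $h\in C$ that is also a derivation obeys $h[S,S']=2h[S,S']$, so it is zero. If $\mathrm{ad}\,\varepsilon=e\partial_t$, restriction to $\mathfrak g$ gives $\varepsilon=0$, and then $e=0$.

**4.** An analytic function $\varphi(x,\lambda)$ that is a homogeneous polynomial of degree $k$ in $\lambda$ is a polynomial in $Z$. For $k=0$ it is constant. For $k>0$, the equations $d_a\varphi=0$ give

$$
\partial_{z^a}\varphi=\lambda^0\varphi_a,\qquad \partial_{y^a}\varphi=-\lambda^1\varphi_a ,
$$

with $\varphi_a$ analytic of degree $k-1$. By induction the $\varphi_a$ are polynomials in $Z$. At fixed $\lambda$ we have $d\varphi=\varphi_a\,d\mu^a$, and this form is closed. Integrating it gives $\varphi$ as a polynomial in $Z$ plus a polynomial in $\lambda$.

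## References

[1] M. Evans, F. Gürsey and V. Ogievetsky, From 2D conformal to 4D self-dual theories: quaternionic analyticity, hep-th/9207089.

[2] R. S. Ward, Phys. Lett. A 61 (1977) 81.

[3] K. Ueno and Y. Nakamura, Phys. Lett. B 109 (1982) 273.

[4] T. A. Ivanova, On infinitesimal symmetries of the self-dual Yang-Mills equations, physics/9803028.

[5] A. D. Popov, Self-dual Yang-Mills: symmetries and moduli space, hep-th/9803183.

[6] P. Mansfield and A. Wardlow, Infinite dimensional symmetries of self-dual Yang-Mills, arXiv:0903.2042.

[7] L. Freidel and A. Sharma, Celestial 1-form symmetries, arXiv:2604.11602.

[8] C. G. Torre, Natural symmetries of the Yang-Mills equations, hep-th/9407129.

[9] J. Pohjanpelto, Classification of generalized symmetries of the Yang-Mills fields with a semi-simple structure group, math-ph/0109021.

[10] C. J. Papachristou, Symmetry and integrability of classical field equations, arXiv:0803.3688.

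[11] Ch. Devchand and V. Ogievetsky, Interacting fields of arbitrary spin and N>4 supersymmetric self-dual Yang-Mills equations, hep-th/9606027.

[12] D. Ponomarev, Chiral higher spin theories and self-duality, arXiv:1710.00270.

[13] K. Krasnov, E. Skvortsov and T. Tran, Actions for self-dual higher spin gravities, arXiv:2105.12782.

[14] Y. Herfray, K. Krasnov and E. Skvortsov, Higher-spin self-dual Yang-Mills and gravity from the twistor space, arXiv:2210.06209.

[15] T. Adamo and T. Tran, Higher-spin Yang-Mills, amplitudes and self-duality, arXiv:2210.07130.

[16] D. V. Uvarov, Conformal higher-spin symmetries in twistor string theory, arXiv:1405.7829.

[17] G. Chalmers and W. Siegel, Phys. Rev. D 54 (1996) 7628.

[18] A. Belavin and V. Zakharov, Phys. Lett. B 73 (1978) 53.

[19] J. Krasil'shchik and A. Verbovetsky, Homological methods in equations of mathematical physics, math/9808130.

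[20] L. S. Brown, R. D. Carlitz, D. B. Creamer and C. Lee, Phys. Rev. D 17 (1978) 1583.

[21] J. Pohjanpelto and S. C. Anco, Generalized symmetries of massless free fields on Minkowski space, arXiv:0801.1892.
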